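\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cob}{4\mathbf{Cob}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\we}{\wedge}

\begin{document}

\begin{center}
{\bf A Short Proof that 4-Dimensional $BF$ Theory\\
is Isomorphic to the Crane-Yetter-Broda Theory}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Baez showed that 4-dimensional $BF$ theory with cosmological term, applied
to the frame bundle, is a TQFT isomorphic to the Crane-Yetter-Broda theory.
We prove this by observing that the vectors which the two theories assign to
4-manifolds with a given boundary satisfy the same linear relations. Neither
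theory needs to be known beforehand to be a TQFT: the one observation shows
that both are well defined, that both satisfy the axioms, and that they are
isomorphic. It also gives Baez's stronger statement that a TQFT whose
partition function is an exponential of the signature is unique up to
isomorphism.
\end{abstract}

\section{Introduction}

Few topological quantum field theories (TQFTs) in 4 dimensions are understood
both through a Lagrangian and through a state sum. One such theory is $BF$
theory with cosmological term. Its fields are a connection, with curvature
$F$, and an adjoint-valued 2-form $B$, and its Lagrangian is
\[ \tr\Big(B\we F+\frac{\Lambda}{12}\,B\we B\Big),\qquad \Lambda\ne0 . \]
Baez \cite{Baez} turned the formal path integral into a definition. Taking
the gauge group to be $\GL(4,\R)$ and the bundle to be the frame bundle, he
obtained a TQFT $Z$ in the sense of Atiyah \cite{Atiyah}. His main theorem is
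that $Z$ is isomorphic to the theory $Z'$ of Crane, Yetter \cite{CY} and
Broda \cite{Broda}, once their parameters are matched. He proves it by
showing that any two TQFTs with partition function $y^{\sigma}$ are
isomorphic, where $\sigma$ is the signature and $y\neq0$. Here we give a
simpler proof of all these statements.

The original proof rests on three separate verifications. First, $Z$ is shown
to be a TQFT, using an auxiliary cobordism category and a comparison of
trivializations up to small gauge transformations. Second, $Z'$ must be shown
to be a TQFT; for this the reader is asked to adapt the work of Blanchet,
Habegger, Masbaum and Vogel \cite{BHMV}. Third, the dimensions of the state
spaces are computed, and a map between them is shown in turn to be well
defined, natural and monoidal.

The third step has since become an instance of the classification of
invertible theories by their partition functions. This can be approached
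through stable homotopy theory \cite{FH,Stehouwer} or through cobordism and
cut-and-paste groups \cite{HSV,RS,Yonekura}. There is also a recent
uniqueness theorem for unitary theories \cite{MW}. These uniqueness results
apply to theories already known to be symmetric monoidal functors, so they
leave the first two steps in place.

We avoid doing the three steps separately by letting each theory supply what
is not evident for the other. The state spaces of $Z$ are lines by
definition, but its maps involve choices and the axioms need checking. For
$Z'$ the axioms are formal, except for the invertibility of the product maps,
and that is automatic if the state spaces are lines. So we identify the state
spaces first. This takes one chain of equivalences, (\ref{key}) below, and
the remaining properties then pass from one theory to the other. No gauge
transformations, dimension computations or classification theorems enter the
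proof that $Z\cong Z'$.

The ingredients have precedents. The isomorphism is the one Baez wrote down,
and the use of null-cobordisms and of the nonvanishing of $y^\sigma$ is his.
That a functor spanned by bounding manifolds, with nondegenerate pairings, is
determined by its closed invariants goes back to \cite{BHMV} and to Turaev
\cite[Ch.~III]{Turaev}; see \cite[\S1]{Khovanov} for a recent account. Our
Theorem \ref{recog} is a one-dimensional form of this principle. Gluing laws
like Lemma \ref{glue} are standard in classical Chern-Simons theory
\cite{Freed}. What we add is the observation that in the one-dimensional case
functoriality, and even independence of choices, can be moved from the
hypotheses to the conclusion. This is what shortens the proof. No result of
\cite{Baez} is assumed.

\section{$BF$ Theory}

We begin with the definitions of \cite{Baez}. Let $G$ be a Lie group with an
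invariant nondegenerate symmetric bilinear form on its Lie algebra, and write
$\tr$ for the use of this form to pair adjoint-valued differential forms.
Fix $\Lambda\in\C\setminus\{0\}$ and put $\kappa=-3i/\Lambda$. Formally
integrating out $B$ leaves the weight $\exp(\kappa\int\tr(F\we F))$. This
motivates the definitions but is not used in any proof. Manifolds are smooth,
compact and oriented, and 3-manifolds are closed.

Let $\Sigma$ be a 3-manifold with a trivializable principal $G$-bundle. A
trivialization defines the Chern-Simons action
\[ S_\Sigma(A)=\int_\Sigma\tr\Big(A\we dA+\tfrac13A\we[A\we A]\Big). \]
The state space $Z_{BF}(\Sigma)$ is the line of functions of $A$ spanned by
$e^{\kappa S_\Sigma(A)}$. In particular $Z_{BF}(\emptyset)=\C$. Since the
action adds over disjoint unions, multiplication of functions gives a product
$Z_{BF}(\Sigma)\otimes Z_{BF}(\Sigma')\to Z_{BF}(\Sigma\sqcup\Sigma')$.

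Let $W\colon\Sigma\to\Sigma'$ be a cobordism, so that
$\partial W=\overline\Sigma\sqcup\Sigma'$. Suppose $W$ carries a $G$-bundle
identified along the boundary with the given ones. Connections $A$ on
$\Sigma$ and $A'$ on $\Sigma'$ extend to a connection on $W$: pull them back
to collars and use a partition of unity. If $F$ is the curvature of any
extension, then
\begin{equation}\label{stokes}
\int_W\tr(F\we F)=C_W+S_{\Sigma'}(A')-S_\Sigma(A),
\end{equation}
where $C_W$ does not depend on the connections. Indeed, fix an extension
$A_0$ of the flat connections given by the trivializations, and write our
extension as $A_0+a$. The transgression formula \cite{CS} reads
\[ \tr(F\we F)-\tr(F_0\we F_0)
 =d\,\tr\Big(a\we\big(2F_0+d_{A_0}a+\tfrac13[a\we a]\big)\Big), \]
and Stokes' theorem gives (\ref{stokes}) with $C_W=\int_W\tr(F_0\we F_0)$.

A connection on $[0,1]\times\Sigma$ pulled back from $\Sigma$ has
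$\tr(F\we F)=0$. Applying (\ref{stokes}) to it, with different
trivializations at the two ends, shows that a change of trivialization alters
$S_\Sigma$ by a constant. So the line $Z_{BF}(\Sigma)$ does not depend on the
trivialization.

Now set
\[ K_W(A,A')=\exp\Big(\kappa\int_W\tr(F\we F)\Big),\qquad
 \big(Z_{BF}(W)\psi\big)(A')=K_W(A,A')\,\psi(A) \]
for $\psi\in Z_{BF}(\Sigma)$. By (\ref{stokes}), the last expression is
independent of $A$ and of the extension, and it defines an element of
$Z_{BF}(\Sigma')$. This linear map is the one in \cite{Baez}, where $K_W$ is
regarded as a vector in $Z_{BF}(\Sigma)^*\otimes Z_{BF}(\Sigma')$.

To glue $W\colon\Sigma\to\Sigma'$ to $W'\colon\Sigma'\to\Sigma''$, one
chooses collars of $\Sigma'$ on both sides, and identifies the bundles over
the collars with the pullback of the bundle on $\Sigma'$, extending the given
identifications. Call the result $W'W$.

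\begin{lemma}\label{glue}
For any such gluing, $Z_{BF}(W'W)=Z_{BF}(W')Z_{BF}(W)$. For any two
cobordisms, $Z_{BF}(W_1\sqcup W_2)(\psi_1\psi_2)
=\big(Z_{BF}(W_1)\psi_1\big)\big(Z_{BF}(W_2)\psi_2\big)$.
\end{lemma}

Proof - Use extensions on $W$ and $W'$ that equal the pullback of $A'$ near
$\Sigma'$. They join to a smooth connection on $W'W$. Integrals add, so
$K_{W'W}(A,A'')=K_{W'}(A',A'')K_W(A,A')$. Integrals also add over disjoint
unions, which gives the second formula. \qed

\section{The Case $G=\GL(4,\R)$}

Take $G=\GL(4,\R)$ with the form $-\frac12\Tr(ST)$, where $\Tr$ is the matrix
trace.\footnote{In \cite{Baez} the form is printed as $\Tr(ST)$, but the
constant $12\pi^2$ used there belongs to $-\frac12\Tr(ST)$. Multiplying the
form by $r\neq0$ has the same effect on our definitions as replacing
$\Lambda$ by $\Lambda/r$, so every normalization is covered. For $\Tr(ST)$
itself, read $y=\exp(72\pi^2i/\Lambda)$ throughout.}
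We describe frame bundles by the corresponding vector bundles. A 4-manifold
$W$ carries $TW$. A 3-manifold $\Sigma$ carries $T\Sigma\oplus\R$, which is
trivializable because oriented 3-manifolds are parallelizable \cite{Kirby}.

Matching these bundles along the boundary requires a choice. A {\it marking}
of $W\colon\Sigma\to\Sigma'$ is a vector field $v$ along $\partial W$,
transverse to $\partial W$, pointing inward on $\Sigma$ and outward on
$\Sigma'$. Every cobordism has one. It identifies
$T(\partial W)\oplus\R$ with $TW|_{\partial W}$ by $(u,t)\mapsto u+tv$.
Write $Z(\Sigma)$ and $Z(W)$ for the resulting lines and linear maps of
Section 2. Baez's theory is obtained by choosing a marking for each
cobordism. For now we allow $Z(W)$ to depend on the marking.

We always glue marked cobordisms using collars whose coordinate field
$\partial_t$ equals $v$ along the common boundary $\Sigma'$. Such collars are
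obtained by flowing along an extension of $v$. The derivatives of the collars
identify the tangent bundles there with the pullback of $T\Sigma'\oplus\R$,
extending the identifications made by $v$. Thus $T(W'W)$ is the glued bundle
of Section 2, and Lemma \ref{glue} applies. The unglued boundary of $W'W$
keeps its marking.

Call a cobordism $M\colon\emptyset\to\Sigma$ a {\it filling} of $\Sigma$, and
a cobordism $N\colon\Sigma\to\emptyset$ a {\it cap}. For a marked filling put
$\psi_M=Z(M)1$, that is,
\begin{equation}\label{psi}
\psi_M(A)=\exp\Big(-\frac{3i}{\Lambda}\int_M\tr(F\we F)\Big).
\end{equation}

\begin{lemma}\label{abc}
Let $y=\exp(-36\pi^2i/\Lambda)$. For all marked fillings $M,M'$, all marked
cobordisms $W$ composable with $M$, and all closed 4-manifolds $X$,
\[ {\rm(a)}\ \ Z(W)\psi_M=\psi_{WM},\qquad
   {\rm(b)}\ \ \psi_M\,\psi_{M'}=\psi_{M\sqcup M'},\qquad
   {\rm(c)}\ \ \psi_X=y^{\sigma(X)} . \]
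\end{lemma}

Proof - Parts (a) and (b) are cases of Lemma \ref{glue}. For (c), use a metric
connection on $TX$. The first Pontryagin class is then represented by
$-\frac1{8\pi^2}\Tr(F\we F)=\frac1{4\pi^2}\tr(F\we F)$, and the signature
theorem says that its integral is $3\sigma(X)$ \cite[\S19 and App.~C]{MS}.
Hence $\int_X\tr(F\we F)=12\pi^2\sigma(X)$. \qed

\section{Relation to the Crane-Yetter-Broda Theory}

Let $\Cob$ be the symmetric monoidal category of 3-manifolds and unmarked
cobordisms, the latter taken up to diffeomorphism relative to the boundary.
A TQFT is a symmetric monoidal functor $\Cob\to\Vect$, where $\Vect$ is the
category of complex vector spaces.

The Crane-Yetter state sum is built from a semisimple tortile category with
trivial center. Roberts \cite{Roberts}, for $U_q\mathfrak{sl}(2)$, and Crane,
Kauffman and Yetter \cite{CKY}, in general, showed that on a closed
4-manifold $X$ it equals $D^{\chi(X)/2}y^{\sigma(X)}$. Here $\chi$ is the
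Euler characteristic, and $D$ and $y$ are nonzero constants depending on the
category. Broda's normalization omits the first factor and leaves
$y^{\sigma(X)}$.

As in \cite{Baez}, the theory $Z'$ is obtained from this invariant by the
universal construction of \cite{BHMV}, which we may apply for any
$y\ne0$.\footnote{Baez applies it to piecewise-linear cobordisms and
transports the result along the equivalence with $\Cob$. That equivalence
preserves gluing, disjoint union and signature, so it gives the theory
described here.}
The space $Z'(\Sigma)$ is spanned by symbols $[M]$, one for each morphism
$M\colon\emptyset\to\Sigma$, and its relations are exactly these:
\begin{equation}\label{rel}
\sum_j c_j[M_j]=0\quad\Longleftrightarrow\quad
\sum_j c_j\,y^{\sigma(NM_j)}=0\ \text{ for every cap $N$ of $\Sigma$}.
\end{equation}
Its maps, product and unit are prescribed by
\begin{equation}\label{ops}
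Z'(W)[M]=[WM],\qquad [M]\cdot[M']=[M\sqcup M'],\qquad 1=[\emptyset].
\end{equation}
That these formulas are well defined will be part of our conclusion. If $M$
is marked, $[M]$ denotes the symbol of the underlying morphism.

\begin{theorem}\label{recog}
Let $y\ne0$. Suppose we are given a one-dimensional space $L(\Sigma)$ for each
3-manifold, with $L(\emptyset)=\C$, a product
$L(\Sigma)\otimes L(\Sigma')\to L(\Sigma\sqcup\Sigma')$ for each pair, and a
linear map $L(W)$ for each marked cobordism. Suppose the vectors
$\psi_M=L(M)1$ satisfy {\rm(a)}, {\rm(b)} and {\rm(c)} of Lemma \ref{abc},
with $L$ in place of $Z$. Then $L(W)$ depends only on the morphism of $\Cob$
underlying $W$, both $L$ and $Z'$ are TQFTs, and $[M]\mapsto\psi_M$ is a
monoidal natural isomorphism $Z'\to L$.
\end{theorem}

Proof - By Rokhlin's theorem, every closed oriented 3-manifold bounds a
compact oriented 4-manifold \cite{Kirby}. So $\Sigma$ has a filling and,
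reversing orientation, a cap. For any marked filling $M$ and marked cap $N$,
(a) and (c) give
\[ L(N)\psi_M=y^{\sigma(NM)}\neq0 . \]
Since $L(\Sigma)$ is a line, $\psi_M$ spans it and $L(N)$ is injective.
Therefore, for any marked fillings $M_j$ of $\Sigma$,
\begin{equation}\label{key}
\sum_j c_j\psi_{M_j}=0\ \Longleftrightarrow\
\sum_j c_j\,y^{\sigma(NM_j)}=0\text{ for all }N\ \Longleftrightarrow\
\sum_j c_j[M_j]=0 .
\end{equation}
The spanning families $[M]$ and $\psi_M$ thus satisfy the same linear
relations, and $[M]\mapsto\psi_M$ is a well-defined linear isomorphism
$Z'(\Sigma)\to L(\Sigma)$.

By (a), (b) and (c), these isomorphisms turn the maps, product and unit of
$L$ into the formulas (\ref{ops}). So those formulas are well defined. They
do not involve markings or representatives, and hence $L(W)$ depends on
neither. The product sends a basis vector $[M]\otimes[M']$ of one line to a
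basis vector $[M\sqcup M']$ of another, so it is invertible. Evaluated on
generators, each remaining axiom of a symmetric monoidal functor is an
identity in $\Cob$. Namely, functoriality and naturality of the product are
\[ 1_\Sigma M=M,\quad (W'W)M=W'(WM),\quad
(W\sqcup W')(M\sqcup M')=WM\sqcup W'M', \]
and the coherence axioms say that the associator, unitors and symmetry of
$\Cob$ regroup, remove an empty factor from, and reorder a disjoint union of
fillings. Thus $Z'$ is a TQFT. Our isomorphisms preserve all the structure,
so $L$ is a TQFT and they form a monoidal natural isomorphism. \qed

We can now deduce Baez's theorem in its full form.

\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm(i)] Let $\Lambda\ne0$ and $y=\exp(-36\pi^2i/\Lambda)$. Then $Z$ is
independent of the markings, $Z$ and $Z'$ are TQFTs, and sending $[M]$ to the
function {\rm(\ref{psi})} is a monoidal natural isomorphism $Z'\to Z$.
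\item[\rm(ii)] Let $y\neq0$, and let $T_1$ and $T_2$ be TQFTs taking the value
$y^{\sigma(X)}$ on every closed 4-manifold $X$. Then there is exactly one
monoidal natural isomorphism $T_1\to T_2$.
\end{enumerate}
\end{theorem}

Proof - For (i), apply Theorem \ref{recog} to $L=Z$, using Lemma \ref{abc}.

For (ii), let $T$ be either theory, and identify $T(\emptyset)$ with $\C$ by
its unit. It satisfies (a) and (b) because it is a monoidal functor, and (c)
by hypothesis. Every TQFT has $\dim T(\Sigma)=T(S^1\times\Sigma)$
\cite[\S2.4]{CR}. This number is $1$, since $S^1\times\Sigma$ has an
orientation-reversing diffeomorphism and so has signature zero. Theorem
\ref{recog} now gives $T_1\cong Z'\cong T_2$. Any monoidal natural
isomorphism must send the spanning vector $T_1(M)1$ to $T_2(M)1$, so there is
only one. \qed

\section{Conclusions}

Once the theories are defined, the proof of $Z\cong Z'$ uses the additivity
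of integrals and two theorems of topology: the signature theorem and
Rokhlin's theorem. Both are consequences of the result itself. A 3-manifold
that did not bound would have $Z'(\Sigma)=0$, while $Z(\Sigma)$ is a line.
And equality of the partition functions for all $\Lambda$ forces
$\int_X\tr(F\we F)=12\pi^2\sigma(X)$. So any proof must contain these two
facts.

Baez also states that, for general $G$, $Z_{BF}$ is a symmetric monoidal
functor on cobordisms with bundle. We did not need this, but it follows from
Section 2. The kernel $K_W$ is unchanged by isomorphisms of $W$ and its
bundle that respect the boundary identifications. On the mapping cylinder of
a bundle isomorphism $\phi$, a pulled-back connection gives
$K(A,\phi_*A)=1$, so the cylinder acts by transporting functions along
$\phi$. The identities, associators, unitors and symmetries are all such
cylinders. Multiplication of functions is associative, unital and
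commutative, and it is an isomorphism on our lines. Lemma \ref{glue} supplies
the remaining axioms.

Like the original theorem, ours concerns closed 3-manifolds and the
cobordisms between them. It does not compare the two theories as extended
TQFTs, where the partition function need no longer determine the theory
\cite{Stehouwer}.

\end{document}
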